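\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{dummy}{}[section]
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{cor}[dummy]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{theorem}{Theorem}

\renewcommand{\d}{\partial}
\newcommand{\<}{\left<}
\renewcommand{\>}{\right>}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mbQ}{\mathbb{Q}}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}

\begin{document}

\title[Log-concavity of open intersection numbers]{Open intersection numbers are log-concave in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp linear inequality that controls how an intersection number on the moduli space of Riemann surfaces with boundary changes when one cotangent line class is moved from one internal marked point to another. It follows that, in every genus, the open intersection numbers are log-concave in any two descendent degrees with fixed sum, and that they do not decrease when the degrees are made more equal. The main step is to show that the open topological recursion relations of genus zero hold in all genera as inequalities. The linear inequality also holds for the moduli space of stable curves, where it sharpens the log-concavity given by the Hodge index theorem.
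\end{abstract}


\maketitle

\section{Introduction}

By Witten's conjecture~\cite{Wit91}, which is a theorem of Kontsevich~\cite{Kon92}, the KdV hierarchy determines all the intersection numbers
$$
\<\tau_{d_1}\cdots\tau_{d_l}\>^c_g:=\int_{\oM_{g,l}}\psi_1^{d_1}\cdots\psi_l^{d_l}
$$
on the moduli spaces of stable curves. These numbers also satisfy inequalities, which have a different source. The classes $\psi_i$ are nef and $\oM_{g,l}$ is irreducible and projective. The Khovanskii--Teissier inequalities~\cite[Section~1.6]{Laz04}, which follow from the Hodge index theorem, therefore show that the numbers form a log-concave sequence when two of the degrees vary with fixed sum. This sequence is symmetric, so it grows towards its middle. The latter property was conjectured by Liu and Xu~\cite{LX07} and is called the \emph{balancing inequality}.

\medskip

Such inequalities are expected in other theories as well. For Witten's $r$-spin class, a balancing inequality was conjectured by Liu, Vakil, and Xu~\cite{LVX17}. Motivated by work of Hashemi, Liu, Wei, and Xu~\cite{LWX26} further conjectured that the generating polynomials of the $r$-spin numbers are Lorentzian in the sense of~\cite{BH20} or zero, and they proved both conjectures in several cases.

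\medskip

This paper is about the same question for surfaces with boundary. The \emph{open intersection numbers}
$$
\<\tau_{d_1}\cdots\tau_{d_l}\sigma^k\>^o_g
$$
are attached to the moduli space $\oM_{g,k,l}$ of Riemann surfaces with boundary whose double has genus~$g$, with $k$ boundary and $l$ internal marked points. They were introduced in genus zero by Pandharipande, Solomon, and Tessler~\cite{PST24} and in all genera by Solomon and Tessler; see~\cite{Tes23}. They vanish unless
\begin{gather}\label{eq:dimension}
2\sum d_i=3g-3+k+2l.
\end{gather}
Buryak and Tessler~\cite{BT17} proved that their generating series is governed by the wave function of the KdV hierarchy~\cite{Bur15,Bur16}. This theorem is the model for the conjecture of Buryak, Clader, and Tessler~\cite{BCT3} on open $r$-spin intersection numbers in all genera.

\medskip

The space $\oM_{g,k,l}$ is a real orbifold with corners. An open intersection number is a signed count of the zeros of a multisection with prescribed boundary behavior, and the Hodge index theorem says nothing about such a count. We show that log-concavity and balancing hold nevertheless, because both follow from a stronger, linear inequality. Our main result, Theorem~\ref{theorem:main}, gives
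\begin{gather}\label{eq:ratio}
0\le(2p+1)\<\tau_{p+1}\tau_q\,\tau_{d_3}\cdots\tau_{d_l}\sigma^k\>^o_g\le(2q+3)\<\tau_p\tau_{q+1}\,\tau_{d_3}\cdots\tau_{d_l}\sigma^k\>^o_g
\end{gather}
for all $g,k,p,q,d_3,\ldots,d_l\ge 0$. Along with it we prove the following statements.
\begin{enumerate}
\item In every genus, the open intersection numbers are log-concave in any two degrees with fixed sum and satisfy the balancing inequality. Each of them with $l\ge 1$ lies between two explicit multiples of a number with one internal marked point.

\smallskip

\item The second inequality in~\eqref{eq:ratio} is sharp: in every odd genus there is a case where its two sides are equal and nonzero.

\smallskip

\item The open topological recursion relations, proved in genus zero in~\cite{PST24}, hold in all genera as inequalities (Theorem~\ref{theorem:TRR}).

\smallskip

\item Inequality~\eqref{eq:ratio} holds for the closed intersection numbers too.
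\end{enumerate}

\medskip

In the closed case, we argue by induction using the Virasoro constraints. Estimating these constraints term by term is a familiar method in the study of large genus asymptotics~\cite{DGZZ20,Agg21}; see~\cite{GYZ26} for recent results on that problem. What we use here is that the difference of the two sides of~\eqref{eq:ratio} itself satisfies a linear recursion with nonnegative coefficients. In the open case, the equations for the wave function reduce~\eqref{eq:ratio} to statement~(3), which we deduce from the closed case and the open string equation.

\medskip

Our results in all genera concern the case $r=2$. We do not prove the conjecture of~\cite{BCT3}, the conjectures of~\cite{LVX17,LWX26} for $r\ge 3$, or a Lorentzian property in more than two variables. Section~\ref{section:higher r} describes what we expect for $r\ge 3$.

\medskip

\noindent{\bf Convention.} For formal power series $f,h$ with rational coefficients, we write $f\succeq h$ if all coefficients of $f-h$ are nonnegative. The insertions of a nonzero intersection number determine its genus, so we set the genus parameter equal to $1$ in all generating series.

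\medskip

\section{The KdV hierarchy and the main theorem}\label{section:KdV}

Let $\mcF^c(t_0,t_1,\ldots)$ and $\mcF^o(t_0,t_1,\ldots,s)$ be the exponential generating series of the closed and the open intersection numbers of all genera. Here $t_d$ corresponds to $\tau_d$ and $s$ corresponds to $\sigma$. We work in the ring $\mbQ[[T_1,T_2,\ldots]]$, where
\begin{gather}\label{eq:variables}
T_{2d+1}=\frac{t_d}{(2d+1)!!},\qquad T_2=\frac{s}{2}.
\end{gather}
We write $\d_n:=\frac{\d}{\d T_n}$, identify $x=T_1$, and denote $\d_1f$ by $f'$. The series $\mcF^c$ does not depend on the variables with even index.

\medskip

For a pseudo-differential operator $A=\sum_{i\le N}a_i\d_x^i$, let $A_+:=\sum_{i\ge 0}a_i\d_x^i$ and $\res A:=a_{-1}$. Define
$$
L:=\d_x^2+2\,\d_1^2\mcF^c,\qquad A_n:=(L^{n/2})_+,\qquad R_n:=\res L^{n/2},\qquad n\ge 1.
$$
The Witten--Kontsevich theorem~\cite{Wit91,Kon92} says that
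\begin{gather}\label{eq:KdV}
\d_nL=[A_n,L],\qquad R_n=\d_1\d_n\mcF^c,\qquad n\ge 1.
\end{gather}
For even $n$, both sides of both equations are zero. We also need the Virasoro constraints~\cite{DVV91}. For odd $m\ge 1$, they read
\begin{gather}\label{eq:Virasoro}
\d_m\mcF^c=\sum_{j}jT_j\,\d_{j+m-3}\mcF^c+\frac12\sum_{a+b=m-3}\left(\d_a\d_b\mcF^c+\d_a\mcF^c\,\d_b\mcF^c\right)+\delta_{m,1}\frac{T_1^2}{2}+\frac{\delta_{m,3}}{8},
\end{gather}
where $j,a,b$ run over the positive odd integers and $\d_{-1}:=0$. Since the classes $\psi_i$ are nef, we have $\mcF^c\succeq 0$, and hence $R_n\succeq 0$.

\medskip

Let $\Phi$ be the solution of the system
\begin{gather}\label{eq:wave}
\d_n\Phi=A_n\Phi,\quad n\ge 1,\qquad \Phi|_{T_{\ge 2}=0}=1,
\end{gather}
and set
$$
\phi:=\log\Phi,\qquad v_n:=\d_n\phi.
$$
This is the series $\phi$ of~\cite{BCT3} for $r=2$. We use two known facts about it. The first is the theorem of Buryak and Tessler~\cite{BT17}, in the form stated in~\cite[Section~3.1]{BCT3}:
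\begin{gather}\label{eq:BT}
\mcF^o=\phi|_{T_4=T_6=\cdots=0}.
\end{gather}
The second is the string equation~\cite[Theorem~1.2]{BY15} (see also~\cite[Section~3.3]{BCT3}), which in the variables $T_j$ takes the form
\begin{gather}\label{eq:string}
v_1=2T_2+\sum_{j\ge 3}jT_j\,v_{j-2}.
\end{gather}

\medskip

\begin{theorem}\label{theorem:main}
For all $n,m\ge 1$ we have $v_m\succeq 0$ and
\begin{align}
\d_n\d_{m+2}\phi-\frac{n}{n+2}\,\d_{n+2}\d_m\phi&\;\succeq\; v_m\,\d_2v_n+R_nv_m'+R_mv_n'\;\succeq\; 0,\label{eq:main open}\\
\d_n\d_{m+2}\mcF^c-\frac{n}{n+2}\,\d_{n+2}\d_m\mcF^c&\;\succeq\; R_nR_m\;\succeq\; 0.\label{eq:main closed}
\end{align}
\end{theorem}

\medskip

The proof is given in Section~\ref{section:proof}. We first translate the theorem into statements about intersection numbers.

\begin{cor}\label{cor:ratio}
Inequality~\eqref{eq:ratio} holds for the open and for the closed intersection numbers.
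\end{cor}
\begin{proof}
For $n=2p+1$ and $m=2q+1$, the change of variables~\eqref{eq:variables} gives
$$
\d_n\d_{m+2}-\frac{n}{n+2}\,\d_{n+2}\d_m=n!!\,m!!\left((2q+3)\frac{\d^2}{\d t_p\d t_{q+1}}-(2p+1)\frac{\d^2}{\d t_{p+1}\d t_q}\right).
$$
Now apply Theorem~\ref{theorem:main} and equation~\eqref{eq:BT}.
\end{proof}

\medskip

\begin{cor}\label{cor:log-concavity}
Fix $g,k,d_3,\ldots,d_l\ge 0$, and let $c(p,q):=\<\tau_p\tau_q\,\tau_{d_3}\cdots\tau_{d_l}\sigma^k\>^o_g$. Then
\begin{align*}
c(p,q)^2&\ge c(p+1,q-1)\,c(p-1,q+1),&&p,q\ge 1,\\
c(p+1,q-1)&\ge\frac{2q-1}{2p+3}\,c(p,q)\ge c(p,q),&&q\ge p+2.
\end{align*}
The same is true for any finite linear combination, with nonnegative coefficients, of such functions~$c$ and of their closed analogues.
\end{cor}
\begin{proof}
The function $c$ is symmetric and nonnegative. For $p,q\ge 1$, inequality~\eqref{eq:ratio} gives
$$
c(p+1,q-1)\le\frac{2q+1}{2p+1}\,c(p,q),\qquad c(p-1,q+1)\le\frac{2p+1}{2q+1}\,c(p,q),
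$$
and the product of these is the first claim. Replacing $(p,q)$ by $(q-1,p)$ in~\eqref{eq:ratio} gives the second claim. We used only symmetry and~\eqref{eq:ratio}, and both are preserved by nonnegative linear combinations.
\end{proof}

\medskip

Log-concavity is not preserved by sums, so even in the closed case the last statement of the corollary goes beyond the Khovanskii--Teissier inequalities.

\begin{cor}\label{cor:bounds}
Suppose that $l\ge 1$ and that~\eqref{eq:dimension} holds. Let $D:=\sum d_i$ and $e:=\frac{3g+k-1}{2}$. Then
$$
\frac{2d_1+1}{2D+1}\<\tau_e\sigma^k\>^o_g\le\frac{\prod_{i=1}^l(2d_i+1)!!}{(2D+1)!!}\<\tau_{d_1}\cdots\tau_{d_l}\sigma^k\>^o_g\le\prod_{i=2}^l(2d_i+1)\cdot\<\tau_e\sigma^k\>^o_g.
$$
\end{cor}
\begin{proof}
Denote the middle expression by $C(d_1,\ldots,d_l)$. Since $e=D-l+1$, the string equation gives $C(D,0,\ldots,0)=\<\tau_e\sigma^k\>^o_g$. We pass from $(D,0,\ldots,0)$ to $(d_1,\ldots,d_l)$ by moving one unit at a time from the first entry to another entry. Suppose that one such step changes these two entries from $(p+1,q)$ to $(p,q+1)$, and changes the value of $C$ from $C_0$ to $C_1$. Applying~\eqref{eq:ratio} to $(p,q)$ and to $(q,p)$, we get
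$$
\frac{2p+1}{2p+3}\,C_0\le C_1\le\frac{2q+3}{2q+1}\,C_0.
$$
On each side, the product of the factors over all steps telescopes to the stated bound.
\end{proof}

\medskip

Let us check that~\eqref{eq:ratio} is sharp. Let $g=2h+1$ and $p=3h+1$. The open string and open dilaton equations (see~\cite[Section~3.3]{BCT3}) give $\<\tau_{p+1}\tau_0\>^o_g=\<\tau_p\>^o_g$ and $\<\tau_p\tau_1\>^o_g=g\<\tau_p\>^o_g$. Since $2p+1=3g$, we have
$$
(2p+1)\<\tau_{p+1}\tau_0\>^o_g=3\<\tau_p\tau_1\>^o_g.
$$
Both sides are nonzero. Indeed, equation~\eqref{eq:positive recursion} below gives $v_{2p+1}\succeq\frac32R_{2p-1}'$, and the constant term of $R_{2p-1}'$ is a positive multiple of $\<\tau_0^2\tau_{3h}\>^c_h=\frac{1}{24^hh!}$.

\medskip

Theorem~\ref{theorem:main} also allows even indices, which correspond to internal marked points of twist~$1$ in open $2$-spin theory. It therefore applies, up to normalization, to all the numbers that the conjecture of~\cite{BCT3} predicts for $r=2$. In genus one, that conjecture was proved by Tessler and Zhao~\cite{TZ26}.

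\medskip

\section{Proof of the main theorem}\label{section:proof}

\subsection{Identities for the flows}

The first lemma contains the equations of Buryak's Burgers--KdV hierarchy~\cite{Bur15} in the form we need. For odd $m$, equation~\eqref{eq:open KdV} is the open KdV equation of~\cite{PST24}. We include the proof to fix the normalizations.

\begin{lemma}\label{lemma:flows}
For any $m\ge 1$ we have
\begin{align}
A_{m+2}&=A_m\circ L+R_m\d_x-\tfrac12R_m',\label{eq:A recursion}\\
v_2&=v_1^2+v_1'+2R_1,\label{eq:Burgers}\\
v_{m+2}&=v_2v_m+\d_2v_m+R_mv_1-\tfrac12R_m',\label{eq:open KdV}\\
v_{m+2}&=v_2v_m+2v_1v_m'+v_m''+R_mv_1+\tfrac32R_m'.\label{eq:positive recursion}
\end{align}
\end{lemma}
\begin{proof}
Write $L^{m/2}=A_m+R_m\d_x^{-1}+S_m\d_x^{-2}+\cdots$. Composing with $L$ on the right, we get $A_{m+2}=A_m\circ L+R_m\d_x+S_m$. If $m$ is even, then $R_m=S_m=0$. If $m$ is odd, then $L^{m/2}$ is formally skew-adjoint. The coefficient of $\d_x^{-2}$ in its adjoint is $R_m'+S_m$, so $S_m=-\frac12R_m'$. This proves~\eqref{eq:A recursion}.

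\medskip

Equation~\eqref{eq:Burgers} is the equation $\d_2\Phi=L\Phi$ divided by $\Phi$. The coefficients of $A_m$ do not depend on~$T_2$, so
$$
A_mL\Phi=A_m\d_2\Phi=\d_2(v_m\Phi)=(\d_2v_m+v_2v_m)\Phi.
$$
Thus, applying~\eqref{eq:A recursion} to $\Phi$ gives~\eqref{eq:open KdV}. Finally, by~\eqref{eq:Burgers} and~\eqref{eq:KdV},
$$
\d_2v_m=\d_mv_2=2v_1v_m'+v_m''+2R_m',
$$
and substituting this in~\eqref{eq:open KdV} gives~\eqref{eq:positive recursion}.
\end{proof}

\medskip

\begin{lemma}\label{lemma:exchange}
For any $n,m\ge 1$ we have
\begin{align}
\left(\d_{n+2}\d_m\mcF^c-\d_n\d_{m+2}\mcF^c\right)'&=R_nR_m'-R_mR_n',\label{eq:closed exchange}\\
\d_{n+2}\d_m\phi-\d_n\d_{m+2}\phi&=v_n\,\d_2v_m-v_m\,\d_2v_n+R_nv_m'-R_mv_n'.\label{eq:open exchange}
\end{align}
\end{lemma}
\begin{proof}
The left-hand side of~\eqref{eq:closed exchange} equals $\d_{n+2}R_m-\d_nR_{m+2}$. By~\eqref{eq:KdV} and~\eqref{eq:A recursion},
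$$
\d_{n+2}R_m=\res[A_{n+2},L^{m/2}]=\res\left([A_n,L^{m/2}]\circ L\right)+\res\left[R_n\d_x-\tfrac12R_n',L^{m/2}\right].
$$
For a series $f$ and a pseudo-differential operator $B$, we have $\res(B\circ f)=\res(f\circ B)=f\res B$ and $\res[f\d_x,B]=(f\res B)'$. Hence the second summand equals $(R_nR_m)'$. Since $[A_n,L]=\d_nL=2R_n'$, the first summand equals
$$
\res[A_n,L^{(m+2)/2}]-\res\left(L^{m/2}\circ[A_n,L]\right)=\d_nR_{m+2}-2R_mR_n'.
$$
Adding the two summands proves~\eqref{eq:closed exchange}.

\medskip

Next, write~\eqref{eq:open KdV} for the index $n$ and apply $\d_m$. Using $\d_mv_j=\d_jv_m$, we obtain
$$
\d_{n+2}\d_m\phi=v_n\,\d_2v_m+R_nv_m'+\Big(v_2\,\d_mv_n+\d_2\d_mv_n+v_1\,\d_mR_n-\tfrac12\d_mR_n'\Big).
$$
The expression in parentheses is symmetric in $n$ and $m$, because $\d_mv_n=\d_n\d_m\phi$ and $\d_mR_n=\d_1\d_n\d_m\mcF^c$. Subtracting the same equation with $n$ and $m$ exchanged gives~\eqref{eq:open exchange}.
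\end{proof}

\medskip

\subsection{The closed inequality}

\begin{prop}\label{prop:closed}
For any $n,m\ge 1$, inequality~\eqref{eq:main closed} holds, and
\begin{gather}\label{eq:closed TRR}
\frac{1}{n+2}\,\d_{n+2}R_m\succeq R_nR_m'.
\end{gather}
\end{prop}
\begin{proof}
If $n$ or $m$ is even, then all terms in~\eqref{eq:main closed} and~\eqref{eq:closed TRR} vanish. So we fix an odd $n\ge 1$ and let all indices in this proof be odd. For $m\ge -1$, define
$$
G_m:=\d_n\d_{m+2}\mcF^c-\frac{n}{n+2}\,\d_{n+2}\d_m\mcF^c,\qquad H_m:=G_m-R_nR_m,
$$
where $\d_{-1}=0$ as before and $R_{-1}:=1$. Then $G_{-1}=R_n$ and $H_{-1}=0$. For a sequence of series $X=(X_{-1},X_1,X_3,\ldots)$ and $m\ge 1$, define
$$
V_m(X):=\sum_{j\ge 1}jT_j\,X_{j+m-3}+\sum_{\substack{a+b=m-3\\a\ge -1,\ b\ge 1}}\left(\tfrac12\,\d_bX_a+\d_b\mcF^c\cdot X_a\right).
$$
We claim that
\begin{gather}\label{eq:linear recursion}
R_m=V_m(R),\qquad G_m=V_m(G),\qquad m\ge 1.
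\end{gather}

\medskip

To get the first equation, apply $\d_1$ to~\eqref{eq:Virasoro}. Differentiating the explicit occurrences of $T_1$ produces $\d_{m-2}\mcF^c+\delta_{m,1}T_1$, and these are exactly the terms of $V_m(R)$ that contain $R_{-1}$.

\medskip

To get the second equation, apply $\d_n$ to~\eqref{eq:Virasoro} with index $m+2$, apply $\frac{n}{n+2}\d_{n+2}$ to~\eqref{eq:Virasoro} with index~$m$, and subtract. In both cases, differentiating the explicit factor $T_j$ produces the term $n\,\d_{n+m-1}\mcF^c$, so these two terms cancel. The terms with Kronecker symbols contribute nothing. The remaining part of the first sum gives $\sum_jjT_jG_{j+m-3}$. In the second sum, we pair the term $(a+2,b)$ of the equation with index $m+2$ with the term $(a,b)$ of the equation with index $m$; the latter is absent when $a=-1$. This gives $\sum(\frac12\d_bG_a+\d_b\mcF^c\cdot G_a)$ and proves~\eqref{eq:linear recursion}.

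\medskip

By~\eqref{eq:linear recursion} and the Leibniz rule,
\begin{gather}\label{eq:H recursion}
H_m=V_m(H)+\frac12\sum_{\substack{a+b=m-3\\a\ge -1,\ b\ge 1}}R_a\,\d_bR_n,\qquad m\ge 1.
\end{gather}
The last sum has nonnegative coefficients. Give the variable $T_j$ weight $j$, and denote the weight of a monomial $\mu$ by $|\mu|$. The coefficient of $\mu$ in $V_m(H)$ is a finite linear combination, with nonnegative coefficients, of coefficients of monomials $\nu$ in series $H_a$ with $a+|\nu|\le m+|\mu|-3$. Since $H_{-1}=0$, induction on $m+|\mu|$ shows that $H_m\succeq 0$ for all $m$. This proves~\eqref{eq:main closed}.

\medskip

Finally, by~\eqref{eq:closed exchange}, for $m\ge 1$ we have
$$
H_m'=\frac{2}{n+2}\,\d_{n+2}R_m-\left(R_nR_m'-R_mR_n'\right)-(R_nR_m)'=2\left(\frac{1}{n+2}\,\d_{n+2}R_m-R_nR_m'\right).
$$
Since $H_m'\succeq 0$, inequality~\eqref{eq:closed TRR} follows.
\end{proof}

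\medskip

\subsection{Open topological recursion inequalities in all genera}

\begin{theorem}\label{theorem:TRR}
For all $n,m\ge 1$ we have $v_m\succeq 0$ and
\begin{gather}\label{eq:open TRR}
\frac{1}{n+2}\,\d_{n+2}v_m\succeq\frac12\,v_n\,\d_2v_m+R_nv_m'.
\end{gather}
\end{theorem}

\medskip

By~\eqref{eq:variables} and~\eqref{eq:BT}, the theorem has the following consequence.

\begin{cor}
If $y$ is any of the variables $s,t_0,t_1,\ldots$, then
$$
\frac{\d^2\mcF^o}{\d t_{p+1}\d y}\succeq\frac{\d^2\mcF^c}{\d t_p\d t_0}\,\frac{\d^2\mcF^o}{\d t_0\d y}+\frac{\d\mcF^o}{\d t_p}\,\frac{\d^2\mcF^o}{\d s\,\d y},\qquad p\ge 0.
$$
\end{cor}

In genus zero the two sides are equal, by the topological recursion relations of~\cite{PST24}. The corollary says that the correction in every higher genus is nonnegative.

\medskip

\begin{proof}[Proof of Theorem~\ref{theorem:TRR}]
For $N\ge -1$, write $f\succeq_N0$ if every monomial whose total degree in the variables $T_2,T_3,\ldots$ is at most $N$ has a nonnegative coefficient in $f$. The degree in $T_1$ is not restricted, and for $N=-1$ the condition is empty. This property is preserved by nonnegative linear combinations, by products, and by $\d_1$.

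\medskip

Equations~\eqref{eq:Burgers} and~\eqref{eq:positive recursion} contain no negative terms. They show, by induction on $m$, that
\begin{itemize}
\item[$(*)$] every $v_m$ is obtained from $v_1,R_1,R_2,\ldots$ by finitely many nonnegative linear combinations, products, and applications of $\d_1$.
\end{itemize}
Suppose that $v_m\succeq_{N-1}0$ for all $m$. The string equation~\eqref{eq:string} gives $v_1\succeq_N0$, and then $(*)$ gives $v_m\succeq_N0$ for all $m$. By induction on $N$, we conclude that $v_m\succeq 0$.

\medskip

Now fix $n\ge 1$ and consider the derivation
$$
\xi:=\frac{1}{n+2}\,\d_{n+2}-\frac12\,v_n\,\d_2-R_n\,\d_1.
$$
It is an open analogue of the vector fields that X.~Liu~\cite{Liu02} used to write topological recursion relations in Gromov--Witten theory. Inequality~\eqref{eq:open TRR} says that $\xi v_m\succeq 0$. Let
$$
\mcS_N:=\left\{f\in\mbQ[[T_1,T_2,\ldots]]\;\middle|\;f\succeq 0\text{ and }\xi f\succeq_N0\right\}.
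$$

\begin{lemma}\label{lemma:semiring}
The set $\mcS_N$ contains the series $R_m$ for all $m\ge 1$. It is closed under nonnegative linear combinations, products, and $\d_1$.
\end{lemma}
\begin{proof}
We have $\d_2R_m=0$, so $\xi R_m\succeq 0$ by~\eqref{eq:closed TRR}. The claim about linear combinations is clear, and the claim about products follows from the Leibniz rule. For $f\in\mcS_N$ we have $f'\succeq 0$ and
$$
\xi(f')=(\xi f)'+\frac12\,v_n'\,\d_2f+R_n'f'.
$$
Here $(\xi f)'\succeq_N0$, and the other two terms have nonnegative coefficients because $v_n,R_n,f\succeq 0$. Hence $f'\in\mcS_N$.
\end{proof}

\medskip

Apply $\xi$ to the string equation~\eqref{eq:string}. We have $\xi(2T_2)=-v_n$ and $\sum_{j\ge 3}j\,(\xi T_j)\,v_{j-2}=v_n$. These two contributions cancel, and we are left with
\begin{gather}\label{eq:xi string}
\xi v_1=\sum_{j\ge 3}jT_j\,\xi v_{j-2}.
\end{gather}
All the series $v_m$ belong to $\mcS_{-1}$. If they all belong to $\mcS_{N-1}$, then~\eqref{eq:xi string} shows that $v_1\in\mcS_N$. By~$(*)$ and Lemma~\ref{lemma:semiring}, we then have $v_m\in\mcS_N$ for all $m$. By induction on $N$, we obtain $\xi v_m\succeq 0$, as required.
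\end{proof}

\medskip

\subsection{The open inequality}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
By Proposition~\ref{prop:closed} and Theorem~\ref{theorem:TRR}, it remains to prove~\eqref{eq:main open}. With $\xi$ as above, equation~\eqref{eq:open exchange} gives
\begin{align*}
\d_n\d_{m+2}\phi-\frac{n}{n+2}\,\d_{n+2}\d_m\phi&=\frac{2}{n+2}\,\d_{n+2}v_m-\left(v_n\,\d_2v_m-v_m\,\d_2v_n+R_nv_m'-R_mv_n'\right)\\
&=2\,\xi v_m+v_m\,\d_2v_n+R_nv_m'+R_mv_n'.
\end{align*}
By Theorem~\ref{theorem:TRR}, each of the four terms in the last line has nonnegative coefficients.
\end{proof}

\medskip

\section{The case $r\ge 3$}\label{section:higher r}

The argument for the open numbers does not extend to general $r$, because the series $\phi$ of~\cite{BCT3} can have coefficients of both signs. For example, let $r=3$, and restrict to the locus where only $T_2$ is nonzero. There the genus-zero symbol of the Lax operator is $z^3+6T_2z$, and the genus-zero part~$\phi_0$ of $\phi$ satisfies $\d_1\phi_0=0$. By~\cite[Lemma~4.7]{BCT19}, the derivative $\d_{2j}\phi_0$ is then the coefficient of $z^0$ in $(z^3+6T_2z)^{2j/3}$, which is $\binom{2j/3}{j}(6T_2)^j$. The binomial coefficient is positive for $j=2$ and negative for $j=4$.

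\medskip

For the closed $r$-spin intersection numbers, on the other hand, we expect the following generalization of~\eqref{eq:ratio}.

\begin{conj}\label{conjecture}
For $r\ge 2$, $g\ge 0$, twists $0\le a_i\le r-2$, and degrees $d_i\ge 0$, let $k_i:=a_i+1+rd_i$. Then
$$
0\le k_1\<\tau^{a_1}_{d_1+1}\tau^{a_2}_{d_2}\tau^{a_3}_{d_3}\cdots\tau^{a_l}_{d_l}\>^{\frac1r,c}_g\le(k_2+r)\<\tau^{a_1}_{d_1}\tau^{a_2}_{d_2+1}\tau^{a_3}_{d_3}\cdots\tau^{a_l}_{d_l}\>^{\frac1r,c}_g.
$$
\end{conj}

By the proof of Corollary~\ref{cor:log-concavity}, this would imply log-concavity in any two degrees with fixed sum, as well as the balancing inequality for two points of equal twist. The case $r=2$ is Corollary~\ref{cor:ratio}. We have no proof in general, but the genus-zero case is elementary. Inequalities in genus zero are also studied in~\cite{LWX26}, and we include the following proposition only as evidence.

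\begin{prop}
Conjecture~\ref{conjecture} holds in genus zero.
\end{prop}
\begin{proof}
In genus zero, the primary $r$-spin numbers are nonnegative by the formula of Pandharipande, Pixton, and Zvonkine~\cite{PPZ19}, which expresses them as positive multiples of dimensions of spaces of $\mathfrak{sl}_2$-invariants. The topological recursion relations then show that all genus-zero numbers are nonnegative.

\medskip

Let $Z$ be the product of Witten's class on $\oM_{0,l}$ with $\prod\psi_i^{d_i}$. We may assume that $Z$ has dimension one, which means that $\sum k_i=(r+1)(l-2)-r$. Let $\Delta_I$ run over the boundary divisors with $1\in I$ and $2\notin I$. We use the standard relations
$$
\psi_1+\psi_2=\sum_I\Delta_I,\qquad\psi_2=\sum_{I\ni j}\Delta_I,\quad 3\le j\le l.
$$
The number $Z\cdot\Delta_I$ is a product of two genus-zero $r$-spin numbers, so it is nonnegative. If it is nonzero, then the dimension constraint on the component carrying the points of $I$ reads
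$$
\sum_{j\in I\setminus\{1\}}(r+1-k_j)=k_1+b_I+1,
$$
where $b_I\ge 0$ is the twist at the node on that component. Intersect the second relation with $Z$, multiply it by $r+1-k_j$, and sum over $j$. Since $\sum_{j\ge 3}(r+1-k_j)=k_1+k_2+r$, we get
$$
(k_1+k_2+r)\,Z\cdot\psi_2=\sum_I(k_1+b_I+1)\,Z\cdot\Delta_I.
$$
Subtracting $k_1$ times the first relation gives $(k_2+r)\,Z\cdot\psi_2-k_1\,Z\cdot\psi_1=\sum_I(b_I+1)\,Z\cdot\Delta_I\ge 0$.
\end{proof}

\medskip

\end{document}
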